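\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbb{S}}

\title{A short construction of Ricci-positive metrics on connected sums of iterated sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burdick obtained Ricci-positive metrics on connected sums of iterated linear sphere bundles over spheres and projective spaces by showing that a sphere bundle inherits a core metric from its base. We give a short proof of both results, valid for all bases and fibers of dimension at least $2$. The main piece is made from one half of the unit sphere in a product of rotationally symmetric spaces. Its curvature is read off from the Gauss equation and its outer boundary is a totally geodesic equator, so there are no corners to smooth. Apart from textbook facts, we use only Perelman's gluing theorem.
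\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Main Results}

In dimensions at least $3$, a connected sum of manifolds of positive scalar curvature again has such a metric \cite{GL,SchY}. For positive Ricci curvature, Myers' theorem rules this out when two summands have nontrivial fundamental group, and the positive results concern special summands. Cheeger \cite{Che} treated sums of two projective spaces, Sha--Yang \cite{SY} and Wraith \cite{Wra} sums of products of two spheres, and Perelman \cite{Per} sums of copies of $\mathbf{C}P^2$. Our purpose is to give a simple proof of the following theorem. It is the main result of Burdick \cite{B2}, where it is stated for fibers of dimension at least $3$.

\begin{mainthm}\label{main}
Let each of $X_1^N,\dots,X_k^N$ be the total space of an iterated linear sphere bundle, with fibers of dimension at least $2$, over one of $S^n$ $(n\ge2)$, $\mathbf{C}P^n$, $\mathbf{H}P^n$, $\mathbf{O}P^2$. Let $G$ be a finite cyclic group acting freely and linearly on $S^N$. Then
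\[ (S^N/G)\,\#\,X_1\,\#\cdots\#\,X_k \]
admits a metric of positive Ricci curvature.
\end{mainthm}

\noindent An iterated linear sphere bundle is obtained from the base by passing finitely many times, possibly zero, to the unit sphere bundle $S(E)$ of a vector bundle. The summands may be oriented arbitrarily. The wording in \cite{B2} is that $G$ acts ``by diffeomorphisms''. The proof there takes the summand $S^N/G$ from \cite[Section 4]{B1}, where the action is orthogonal, and we read the statement accordingly. Neither that proof nor ours applies to actions that are not conjugate to linear ones.

Theorem \ref{main} rests on a notion that Burdick \cite{B1} extracted from \cite{Per}. A \emph{core metric} for a closed manifold $M^n$ is a Ricci-positive metric on the complement of the interior of an embedded disk $D^n$, for which the boundary is convex and is the unit round sphere. As usual, the boundary is identified with $S^{n-1}$ through the embedding of the disk. The substance of \cite{B2} is the next statement.

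\begin{mainthm}\label{iterate}
Let $E$ be a vector bundle of rank $m+1\ge3$ over a closed manifold $B^n$, $n\ge2$. If $B$ admits a core metric, then so does $S(E)$.
\end{mainthm}

Theorem \ref{iterate} is known. Burdick's proof, for $m\ge3$, finds a convex disk inside a sphere that has been glued together from several pieces. This requires a gluing theorem for manifolds with corners, and enough control of the smoothings to deform the boundary metric afterwards. Reiser \cite{R1} pointed out that this argument needs $n\ge3$, and settled the cases $n=2$, $m\ge4$ and $m=2$, $n\ge4$ by a surgery theorem. He later proved the full statement \cite[Theorem B]{R2}, along with a theorem for more general fibers that we do not address. That proof also smooths a corner. To bring its angle below $\pi$, it inserts a block cut out of a nearly conical metric, and it uses the warping functions constructed by differential equations in \cite{R1}.

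We keep Burdick's reduction of Theorem \ref{iterate} to a \emph{transition metric} on $(D^n\times S^m)\setminus D^{n+m}$. We also keep his idea, which goes back to \cite{SY,Per}, of using the product of $S^{n-1}$ with Perelman's neck. What is new is the space in which this product is placed, namely the unit sphere in
\[ \R^n_\psi\times\R\times\R^m_\varphi . \]
Here $\R^n_\psi$ is a capped cylinder and $\R^m_\varphi$ is a thin rotationally symmetric space, both nonnegatively curved. This sphere is convex, hence nonnegatively curved, however thin the factors are. It already contains the product region into which the neck fits. Reflection in the middle factor cuts it into two disks along a totally geodesic equator, and linear interpolation of $\psi$ and $\varphi$ makes the equator round. No case distinction on $n$ or $m$ is needed. Spheres of the same kind also yield the neck and Perelman's docking station, so we prove Theorem \ref{main} without quoting either.

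\subsection{Applications}

Trivial bundles give the following.

\begin{corollary}
Any connected sum of products of spheres, with all factors of dimension at least $2$, admits a Ricci-positive metric.
\end{corollary}

\noindent This includes $\#_k(S^2\times S^2\times S^2)$, which was left open in \cite{B2} and is covered by \cite{R2}.

\section{Outline}

Second fundamental forms of boundaries are taken with respect to the outward normal, so that Euclidean balls have $\II>0$. We write $\II>c$ when all principal curvatures exceed $c$, and \emph{convex} means $\II>0$. Multiplying lengths by $L$ divides principal curvatures by $L$. The unit round metric on $S^k$ is $ds_k^2$, and $S^k(\rho)$ is the round sphere of radius $\rho$. Removed disks are open, and manifolds are connected.

\subsection{The Work of Perelman}

We quote the gluing theorem.

\begin{theorem}[{\cite[Section 4]{Per}, \cite[Theorem 2]{BWW}}]\label{glue}
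Let $M_1,M_2$ be compact Ricci-positive manifolds, and let $\Phi$ be an isometry from a boundary component of $M_1$ to one of $M_2$ with $\II_1+\Phi^*\II_2>0$. Then $M_1\cup_\Phi M_2$ has a Ricci-positive metric that equals the given ones outside an arbitrarily small neighborhood of the seam.
\end{theorem}

\noindent One may require of a core metric that it extend to a Ricci-positive metric on all of $M$. This changes nothing. Glue in a round cap slightly larger than a hemisphere, take as the new disk a smaller concentric cap that is still larger than a hemisphere, and rescale.

The next statement is Perelman's docking station \cite{Per}, in the form given to it in \cite{B1}. It will be a by-product of our construction.

\begin{theorem}\label{docking}
Let $N\ge3$, $k\ge1$, $\nu>0$, and let $G$ be as in Theorem \ref{main}. The complement of $k$ disjoint disks in $S^N/G$ has a Ricci-positive metric for which each boundary component is the unit round sphere and has $\II>-\nu$.
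\end{theorem}

\subsection{Deforming Boundaries}

We use two general deformations. The first combines the conformal method of Aubin and Ehrlich \cite{Aub,Ehr} with its use at the boundary in \cite[Section 2.2]{B2}.

\begin{lemma}\label{conformal}
Let $M$ be a compact manifold with boundary. Suppose that $\Ric\ge0$ everywhere and $\Ric>0$ at some point. Then $M$ has a Ricci-positive metric with the same boundary metric and strictly larger second fundamental form.
\end{lemma}

The second is a variant of Perelman's neck \cite{Per} and of Colding and Naber's deformation of cones with fixed volume form \cite{CN}. We claim no novelty for it. Related necks appear in \cite{B2,WY,Zhou}.

\begin{theorem}\label{neck}
Let $0<\lambda<\mu$. Let $g_s$, $s\in[0,1]$, be a smooth path of metrics of equal volume on a closed manifold $\Sigma^d$, $d\ge2$, with $\Ric_{g_s}\ge(d-1)\mu^2g_s$. Then there are $L>1$ and a Ricci-positive metric on $[0,1]\times\Sigma$ such that
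\begin{enumerate}
\item $\{0\}\times\Sigma$ carries the metric $g_0$ and has $\II>-\mu$,
\item $\{1\}\times\Sigma$ carries the metric $L^2g_1$ and has $\II>\lambda/L$.
\end{enumerate}
\end{theorem}

\noindent It implies the following form of \cite[Theorem C]{B2}.

\begin{corollary}\label{bend}
Let $\Sigma$ be a convex boundary component of a compact Ricci-positive manifold $M$. Let $g_s$, $s\in[0,1]$, be a smooth path of metrics on $\Sigma$, starting at the induced metric, with $\Ric_{g_s}>0$ for $s>0$. Then $M$ has a Ricci-positive metric, unchanged near the other boundary components, for which $\Sigma$ is convex and carries a constant multiple of $g_1$.
\end{corollary}

\subsection{Topological Decompositions}

Consider a Euclidean vector bundle with a metric connection over a compact Riemannian manifold $B$. Let $h_t$ be the connection metric on its sphere bundle whose fibers are totally geodesic and round of radius $t$. For $U$ vertical and $X$ horizontal, \cite[9.59, 9.70]{Bes} gives
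\begin{equation}\label{variation}
\begin{gathered}
\Ric_{h_t}(U,U)=\widehat{\Ric}(U,U)+t^4|AU|^2,\qquad \Ric_{h_t}(X,U)=t^2\Ric_{h_1}(X,U),\\
\Ric_{h_t}(X,X)=\Ric_B(X,X)-2t^2|A_X|^2 .
\end{gathered}
\end{equation}
Here $\widehat\Ric$ belongs to the unit sphere, and O'Neill's tensor $A$ and the norms belong to $h_1$. So if $\Ric_B>0$ and the fibers have dimension at least $2$, then $h_t$ is Ricci-positive for small $t$, as in \cite{Nash}.

Trivializing $E$ over a disk in $B$ gives Burdick's decomposition
\begin{equation}\label{decomp}
S(E)\setminus D^{n+m}=S(E)|_{B\setminus D^n}\ \cup_{S^{n-1}\times S^m}\ \big[(D^n\times S^m)\setminus D^{n+m}\big].
\end{equation}
The difficulty lies in the second piece.

\begin{theorem}\label{transition}
Let $n,m\ge2$ and $R,\nu>0$. There is a Ricci-positive metric on $(D^n\times S^m)\setminus D^{n+m}$ such that
\begin{enumerate}
\item the boundary $S^{n-1}\times S^m$ carries $R^2ds_{n-1}^2+ds_m^2$ and has $\II>-\nu$,
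\item the boundary $S^{n+m-1}$ is round and convex.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{iterate}]
Give $B\setminus D^n$ a core metric. Choose a bundle metric on $E$, an orthonormal trivialization over a neighborhood of the closed disk, and a metric connection that is trivial there. For small $t$ the metric $h_t$ on $S(E)|_{B\setminus D^n}$ is Ricci-positive. It is a product near the boundary, which is therefore $S^{n-1}(1)\times S^m(t)$ with $\II\ge0$. Apply Lemma \ref{conformal} and multiply lengths by $R=1/t$. The boundary now carries $R^2ds_{n-1}^2+ds_m^2$ and has $\II>\nu$ for some $\nu>0$. Theorem \ref{glue} joins this metric to that of Theorem \ref{transition} along \eqref{decomp}, and a multiple of the result is a core metric.
\end{proof}

The iteration starts from the following result of \cite{Per,B1}, which the tools above also reprove in a few lines.

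\begin{prop}\label{rankone}
The manifolds $S^n$ $(n\ge2)$, $\mathbf{C}P^n$, $\mathbf{H}P^n$ and $\mathbf{O}P^2$ admit core metrics.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
If $N=2$, every $X_i$ is a sphere and there is nothing to prove. Let $N\ge3$. Each $X_i$ has a core metric by Proposition \ref{rankone} and Theorem \ref{iterate}. Choose $\nu>0$ so that all $k$ boundaries have $\II>\nu$. By Theorem \ref{glue} we can attach the cores to the docking station of Theorem \ref{docking}, using linear isometries of $S^{N-1}$ of either orientation.
\end{proof}

\subsection{Organization of the Paper}

Section \ref{body} proves Theorems \ref{docking} and \ref{transition}. Appendix \ref{appA} proves Lemma \ref{conformal}, Theorem \ref{neck} and Corollary \ref{bend}, and is independent of Section \ref{body}. Appendix \ref{appB} proves Proposition \ref{rankone}.

\section{The Transition Metric}\label{body}

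\subsection{Spheres in Products}

Call a smooth odd function $\varphi$ a \emph{profile} if $\varphi'(0)=1$ and $\varphi'\ge0\ge\varphi''$ on $[0,\infty)$. Let $\R^m_\varphi$ denote $\R^m$ with the smooth metric
\[ dz^2+\varphi(z)^2ds_{m-1}^2, \]
where $z$ is the Euclidean norm. Put $e_\varphi(z)=z\varphi'(z)/\varphi(z)$ and $e_\varphi(0)=1$. By concavity, $0\le e_\varphi\le1$.

Let $P$ be a Riemannian product of spaces $\R^{m_i}_{\varphi_i}$, possibly with a Euclidean factor. As a manifold $P$ is a Euclidean space. We write $\Sph_a(P)$ for its ordinary sphere of radius $a$ about the origin, with the metric induced from $P$. Changing the profiles thus changes the metric but not the underlying set.

\begin{lemma}\label{gauss}
Suppose that at a point of $\Sph_a(P)$ all the numbers $e_{\varphi_i}(z_i)$ are at least $c\in[0,1]$. At this point the principal curvatures of $\Sph_a(P)$ in $P$ lie in $[c/a,1/a]$, and its sectional curvatures are at least $c^2/a^2$.
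\end{lemma}

\begin{proof}
The curvature operator of $\R^m_\varphi$ has eigenvalues $-\varphi''/\varphi$ and $(1-\varphi'^2)/\varphi^2$, so $P$ has nonnegative sectional curvature. The Hessian of $z^2/2$ on $\R^m_\varphi$ has eigenvalues $1$ and $e_\varphi(z)$. Hence the Hessian of $|\cdot|^2/2$ on $P$ has eigenvalues in $[c,1]$. The gradient of this function has length $a$ along $\Sph_a(P)$, which gives the first claim. The second follows from the Gauss equation.
\end{proof}

\subsection{The Docking Station}

Let $m\ge2$ and $0<r<\pi/2$. Given a profile $\varphi$ with $\varphi'>0$, set
\[ Z=\Sph_1(\R^2\times\R^m_\varphi). \]
This is a metric on $S^{m+1}$ of the type used in \cite[Section 3]{Per}, and it is positively curved by Lemma \ref{gauss}. For a unit vector $p\in\R^2$ consider the cap
\[ C_p=\{(w,v)\in Z:\langle w,p\rangle>\cos r\}. \]
With $J$ the rotation of $\R^2$ by $\pi/2$, we identify $S^m\subset\R\times\R^m$ with $\partial C_p$ by
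\begin{equation}\label{param}
(\xi_0,\xi')\mapsto\big((\cos r)\,p+(\sin r)\,\xi_0Jp,\ (\sin r)\,\xi'\big).
\end{equation}

\begin{lemma}\label{port}
Given $m$, $r$ and $\nu>0$, there are a profile $\varphi$ with $\varphi'>0$, a number $0<\rho<\nu$, and a Ricci-positive metric on $K=[0,1]\times S^m$ such that
\begin{enumerate}
\item $\{0\}\times S^m$ carries $\rho^2ds_m^2$ and has $\II>-\nu/\rho$,
\item for every $p$, the identification \eqref{param} of $\{1\}\times S^m\subset K$ with $\partial C_p\subset Z\setminus C_p$ satisfies the hypotheses of Theorem \ref{glue}.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for any profile the boundary of $Z\setminus C_p$ has $\II\ge-\cot r$. The function $\ell=\langle w,p\rangle$ has parallel unit gradient on $\R^2\times\R^m_\varphi$, and along $Z$ the normal component of this gradient is $\ell$. Its restriction to $Z$ therefore satisfies
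\[ |\nabla\ell|^2=1-\ell^2,\qquad \Hess\ell=-\ell\,\II_Z, \]
where $\II_Z$ is the second fundamental form of $Z$ in the product. The outward normal of $Z\setminus C_p$ is $\nabla\ell/\sin r$, so its boundary has $\II=-(\cot r)\II_Z$. By Lemma \ref{gauss} this is at least $-\cot r$.

Now put $\varepsilon=(1-\cos r)/2$, and for $\kappa\ge0$ let
\[ \varphi_\kappa(z)=\frac{z}{(1+\kappa z^2)^{\varepsilon/2}},\qquad\text{so that}\qquad e_{\varphi_\kappa}(z)=1-\frac{\varepsilon\kappa z^2}{1+\kappa z^2}\ge1-\varepsilon . \]
On $[0,\infty)$ the derivative $\varphi_\kappa'=(\varphi_\kappa/z)\,e_{\varphi_\kappa}$ is a product of positive nonincreasing functions, so $\varphi_\kappa$ is a profile. Let $\sigma_\kappa$ be the metric on $S^m$ induced by \eqref{param} when $\varphi=\varphi_\kappa$. It is that of $\Sph_{\sin r}(\R\times\R^m_{\varphi_\kappa})$. By Lemma \ref{gauss} its sectional curvatures are at least $\mu^2$, where
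\[ \mu:=\frac{1-\varepsilon}{\sin r}>\cot r=:\lambda . \]
The metric $\sigma_0$ is round of radius $\sin r$, and the volume density of $\sigma_\kappa$ is $(\varphi_\kappa(z)/z)^{m-1}$ times that of $\sigma_0$. So the volume $V(\kappa)$ decreases to $0$ as $\kappa\to\infty$. Fix $\kappa$ with $\theta:=(V(\kappa)/V(0))^{1/m}<\nu$, and let $\varphi=\varphi_\kappa$. The metrics
\[ g_s=\big(V(\kappa)/V(s\kappa)\big)^{2/m}\sigma_{s\kappa},\qquad s\in[0,1], \]
have equal volume. Their sectional curvatures are at least $\mu^2$, since the scale factor is at most $1$. Moreover $g_0$ is round of radius $\theta\sin r$, and $g_1=\sigma_\kappa$.

Apply Theorem \ref{neck} to this path and divide lengths by $L$. The end $\{1\}\times S^m$ carries $\sigma_\kappa$ and has $\II>\cot r$, which proves (2). The other end is round of radius $\rho=(\theta\sin r)/L<\nu$ and has $\II>-\mu L=-(1-\varepsilon)\theta/\rho>-\nu/\rho$.
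\end{proof}

\begin{proof}[Proof of Theorem \ref{docking}]
Let $m=N-1$. A generator of $G$ preserves a $2$-plane, so after conjugation $G\subset O(2)\times O(m)$. Then $G$ acts isometrically on $Z$ for every profile. Choose $p_1,\dots,p_k$ in distinct orbits of the circle $S^1\times\{0\}$. Choose $r$ so small that the caps $C_{gp_i}$, for $g\in G$ and $1\le i\le k$, have disjoint closures. Take $\varphi$, $\rho$ and $K$ from Lemma \ref{port}. Remove the images of the $C_{p_i}$ from $Z/G$, attach a copy of $K$ to each boundary component by Theorem \ref{glue}, and divide lengths by $\rho$.
\end{proof}

\subsection{The Disk in the Sphere}\label{disk}

We turn to Theorem \ref{transition}. Decreasing $\nu$, we may assume that $R\nu<1/3$. Let $r=\pi/8$ and $p=(1,1)/\sqrt2$, and take $\varphi$, $\rho$ and $K$ from Lemma \ref{port}. Write $(x,y)$ for the coordinates on $\R^2$. On the closure of $C_p$ we have
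\begin{equation}\label{inside} x,\,y\ \ge\ \cos(3\pi/8)\ >\ 1/3 . \end{equation}

Only now do we choose the second profile. Since $R\rho<1/3$, there is a profile $\psi$ with
\[ \psi(x)=R\rho\qquad\text{for }x\ge1/3 . \]
Indeed, take for $\psi'$ on $[0,\infty)$ a smooth nonincreasing function that equals $1$ near $0$, vanishes on $[1/3,\infty)$, and has integral $R\rho$. Define
\[ Y=\Sph_1(\R^n_\psi\times\R\times\R^m_\varphi), \]
with points written $(u,y,v)$ and $x=|u|$. This metric on $S^{n+m}$ has three properties.
\begin{enumerate}
\item[(a)] Its sectional curvature is nonnegative, and is positive where $u=0$. This is Lemma \ref{gauss}.
\item[(b)] The equator $\{y=0\}$ is totally geodesic, as it is the fixed set of the isometry $y\mapsto-y$.
\item[(c)] The map $(u,y,v)\mapsto\big(u/x,(x,y,v)\big)$ is an isometry
\[ Y\cap\{x>1/3\}\ \cong\ S^{n-1}(R\rho)\times\big(Z\cap\{x>1/3\}\big), \]
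because $\R^n_\psi$ is a cylinder for $x>1/3$.
\end{enumerate}
By \eqref{inside} and (c), we may regard $S^{n-1}\times C_p$ as a subset of $Y$ whose closure lies in $\{y>0\}$. Let
\[ W=\Big[(Y\cap\{y\ge0\})\setminus(S^{n-1}\times C_p)\Big]\ \cup\ \big[S^{n-1}\times K\big]. \]

\begin{lemma}\label{topology}
There is a diffeomorphism $W\cong(D^n\times S^m)\setminus D^{n+m}$ that respects the parametrizations of both boundary components.
\end{lemma}

\begin{proof}
We may ignore the collar $S^{n-1}\times K$. Rotating $p$ through $\pi/4$ to $(1,0)$ moves the closed cap within the open hemisphere $\{x>0\}$ of $S^{m+1}$. By isotopy extension, some compactly supported diffeomorphism of this hemisphere agrees with the rotation on the closed cap. Its product with the identity of $S^{n-1}$ is a diffeomorphism of $\{u\ne0\}\subset S^{n+m}$, which extends by the identity to $S^{n+m}$. It carries the complement of $S^{n-1}\times C_p$ to $\{|u|\le\cos r\}$. The map
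\[ (u,y,v)\mapsto\big(u/\cos r,\ (y,v)/|(y,v)|\big) \]
identifies this last set with $D^n\times S^m$, and the composite is the identity of $S^{n-1}\times S^m$ in the parametrization \eqref{param}. The hemisphere $\{y\le0\}$ becomes the embedded disk $D^{n+m}$.
\end{proof}

\begin{lemma}\label{metric}
There is a Ricci-positive metric on $W$ such that
\begin{enumerate}
\item the boundary $S^{n-1}\times S^m$ carries $\rho^2(R^2ds_{n-1}^2+ds_m^2)$ and has $\II>-\nu/\rho$,
\item the equator is convex and carries the metric of $\Sph_1(\R^n_\psi\times\R^m_\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Glue $K$ to $Z\setminus C_p$ by Theorem \ref{glue}. By \eqref{inside} we can do so while changing the metric of $Z$ only in a compact subset of $\{x,y>1/3\}$. Take the product with $S^{n-1}(R\rho)$. By (c), the part of this product over $K\cup\{x>1/3,\ y\ge0\}$ fits together with the metric of $Y$ to give a smooth metric on $W$. It has $\Ric\ge0$ everywhere and $\Ric>0$ where $u=0$, by (a). It satisfies (1), since the principal curvatures along $S^{n-1}$ vanish. By (b) the equator has $\II=0$. Now apply Lemma \ref{conformal}.
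\end{proof}

\subsection{The Ricci-positive Isotopy}

\begin{proof}[Proof of Theorem \ref{transition}]
For $s\in[0,1]$ the functions
\[ \psi_s(x)=(1-s)\psi(x)+sx,\qquad \varphi_s(z)=(1-s)\varphi(z)+sz \]
are profiles, and they have positive derivative when $s>0$. The metrics $\Sph_1(\R^n_{\psi_s}\times\R^m_{\varphi_s})$ form a smooth path from the metric of the equator to the round one. By Lemma \ref{gauss} they are positively curved for $s>0$. Apply Corollary \ref{bend} to the metric of Lemma \ref{metric} and divide lengths by $\rho$. By Lemma \ref{topology}, this is the required metric.
\end{proof}

\appendix

\section{Deformations of Ricci-positive Metrics}\label{appA}

\subsection{The Conformal Change}

\begin{proof}[Proof of Lemma \ref{conformal}]
Let $g$ be the metric, $N=\dim M\ge2$, and $\Omega$ the open set where $\Ric>0$. Choose a Morse function $v\ge0$ with $v^{-1}(0)=\partial M$ and no critical points on $\partial M$. After composing with a compactly supported diffeomorphism of the interior, we may assume that its finitely many critical points lie in $\Omega$. Let $w=1-e^{\Lambda v}$. For fixed $\Lambda$ and $\tau\to0$, the formula for a conformal change \cite[1.159]{Bes} gives
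\[ \Ric_{e^{2\tau w}g}=\Ric_g+\tau Q+O(\tau^2), \]
where
\begin{align*}
Q&=-(N-2)\Hess w-(\tr\Hess w)\,g\\
&=\Lambda e^{\Lambda v}\Big[\Lambda\big((N-2)\,dv^2+|dv|^2g\big)+(N-2)\Hess v+(\tr\Hess v)\,g\Big].
\end{align*}
Fix $\Lambda>0$ so large that $Q>0$ on the compact set $M\setminus\Omega$, where $dv\neq0$. Then $M$ is the union of a compact set on which $Q>0$ and a compact set on which $\Ric_g>0$. Since $\Ric_g\ge0$ everywhere, $e^{2\tau w}g$ is Ricci-positive for small $\tau>0$. On $\partial M$ we have $w=0$, so the boundary metric is unchanged. Each principal curvature increases by $\tau$ times the outward derivative of $w$, which is $\Lambda|dv|>0$.
\end{proof}

\subsection{A Metric on the Cylinder}

\begin{proof}[Proof of Theorem \ref{neck}]
We begin with Moser's argument \cite{Mos}. As the volume is constant, we can solve
\[ \operatorname{div}_{g_s}\nabla u_s=-\tfrac12\tr_{g_s}\partial_sg_s \]
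smoothly in $s$. If $F_s$ is the flow of $\nabla u_s$, then the volume density of $F_s^*g_s$ does not depend on $s$. Replacing $g_s$ by $F_s^*g_s$ is harmless, because it is undone at the end by the diffeomorphism $(s,q)\mapsto(s,F_s(q))$ of the cylinder. We may therefore assume that $A_s=\frac12g_s^{-1}\partial_sg_s$ is trace-free.

Fix $a$ with $\lambda<a<\mu$. For small $\eta>0$ put $\varepsilon=\eta^{3/2}$ and $T=e^{1/\eta}$. On $[1,T]\times\Sigma$ consider the metric
\[ dt^2+k_t,\qquad k_t=f(t)^2g_{\eta\log t},\qquad f(t)=at^{1-\varepsilon}. \]
The slices have shape operator
\[ \Theta=\tfrac12k_t^{-1}\partial_tk_t=t^{-1}\big((1-\varepsilon)I+\eta A\big),\qquad \tr\Theta=d(1-\varepsilon)/t . \]
Below, the constants in $O(\cdot)$ depend only on $a$ and the path $g_s$. Let $X$ be a unit vector tangent to a slice. The Riccati, Codazzi and Gauss equations give
\begin{align*}
\Ric(\partial_t,\partial_t)&=-\tr(\partial_t\Theta+\Theta^2)=\frac{d\varepsilon(1-\varepsilon)-\eta^2\tr A^2}{t^2},\\
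\Ric(\partial_t,X)&=(\operatorname{div}_{k_t}\Theta)(X)-X(\tr\Theta)=\frac{O(\eta)}{tf},\\
\Ric(X,X)&=\Ric_{k_t}(X,X)-k_t\big((\partial_t\Theta+(\tr\Theta)\Theta)X,X\big)\\
&\ge\frac{(d-1)\mu^2}{f^2}-\frac{d-1+O(\eta)}{t^2}\ \ge\ \frac{(d-1)(\mu^2-a^2)+O(\eta)}{f^2}.
\end{align*}
The second line uses that $X$ has $g_s$-length $1/f$, and the last inequality uses $f\le at$. Thus there is $c>0$ such that, for small $\eta$, the matrix of $\Ric$ in the basis $(t\partial_t,fX)$ has diagonal entries at least $c\eta^{3/2}$ and $c$, and off-diagonal entries $O(\eta)$. As $\eta^2=o(\eta^{3/2})$, this matrix is positive definite for small $\eta$. So the metric is Ricci-positive.

Finally divide lengths by $a$ and let $L=T^{1-\varepsilon}>1$. The two ends carry $g_0$ and $L^2g_1$. Their outward principal curvatures are, respectively,
\[ -a\big(1+O(\eta)\big)\qquad\text{and}\qquad \frac{a(1+O(\eta))}{T}=\frac{a\,e^{-\sqrt\eta}\,(1+O(\eta))}{L}. \]
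For small $\eta$ these exceed $-\mu$ and $\lambda/L$.
\end{proof}

\subsection{Bending the Boundary}

\begin{proof}[Proof of Corollary \ref{bend}]
Extend $g_s-g_0$ over a collar of $\Sigma$ with a fixed cutoff function and add it to the metric of $M$. For small $s>0$ this preserves Ricci-positivity and the convexity of $\Sigma$. Starting the path at such an $s$, we may assume that all the $g_s$ are Ricci-positive. Multiply them by constants so that they all have the volume of $g_0$. Choose $\mu>0$ so small that $\Sigma$ has $\II>\mu$ and $\Ric_{g_s}\ge(\dim\Sigma-1)\mu^2g_s$ for all $s$. Now Theorem \ref{glue} attaches to $\Sigma$ the cylinder of Theorem \ref{neck}, with $\lambda=\mu/2$.
\end{proof}

\section{Cores for Projective Spaces}\label{appB}

\begin{proof}[Proof of Proposition \ref{rankone}]
For spheres, including the projective lines, take a round cap smaller than a hemisphere and rescale. Now let $n\ge2$, and let $\mathbf K$ be $\mathbf C$, $\mathbf H$ or $\mathbf O$, of real dimension $d$, with $n=2$ in the last case. As in \cite{B1}, we view $\mathbf KP^n\setminus D^{dn}$ as the disk bundle of the Hopf bundle $\gamma\subset\mathbf KP^{n-1}\times\R^{dn}$, with boundary $S(\gamma)=S^{dn-1}$. Give $\gamma$ the connection obtained by orthogonal projection. Give the base the positively curved metric for which the Hopf map is a Riemannian submersion. Then the connection metric $h_1$ on $S(\gamma)$ is the unit round metric.

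The disk bundle is one half of $S(\gamma\oplus\R)$, whose fibers have dimension $d\ge2$. So for some small $t_0<1$ the connection metric with fibers of radius $t_0$ is Ricci-positive on it. The boundary is the fixed set of the reflection in $\R$. It is therefore totally geodesic, and it carries $h_{t_0}$. Lemma \ref{conformal} makes it convex.

For $0<t\le1$, the formulas \eqref{variation} on $S(\gamma)$ show that
\[ \Ric_{h_t}(X,U)=0,\qquad \Ric_{h_t}(U,U)\ge t^4\Ric_{h_1}(U,U),\qquad \Ric_{h_t}(X,X)\ge\Ric_{h_1}(X,X). \]
Hence $h_t$, $t\in[t_0,1]$, is a Ricci-positive path ending at the round metric. Corollary \ref{bend} and a rescaling finish the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aub} T. Aubin, \emph{M\'etriques riemanniennes et courbure}, J. Differential Geom. 4 (1970).

\bibitem{Bes} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BWW} B. Botvinnik, M. G. Walsh and D. J. Wraith, \emph{Homotopy groups of the observer moduli space of Ricci positive metrics}, Geom. Topol. 23 (2019).

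\bibitem{B1} B. L. Burdick, \emph{Ricci-positive metrics on connected sums of projective spaces}, Differential Geom. Appl. 62 (2019); arXiv:1705.05055.

\bibitem{B2} B. L. Burdick, \emph{Ricci-positive metrics on connected sums of products with arbitrarily many spheres}, arXiv:1811.11906; published version in Ann. Global Anal. Geom. 58 (2020).

\bibitem{Che} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973).

\bibitem{CN} T. H. Colding and A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. 23 (2013).

\bibitem{Ehr} P. Ehrlich, \emph{Metric deformations of curvature I}, Geom. Dedicata 5 (1976).

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).

\bibitem{Mos} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).

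\bibitem{Nash} J. C. Nash, \emph{Positive Ricci curvature on fibre bundles}, J. Differential Geom. 14 (1979).

\bibitem{Per} G. Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in Comparison Geometry, MSRI Publ. 30, Cambridge Univ. Press, 1997.

\bibitem{R1} P. Reiser, \emph{Generalized surgery on Riemannian manifolds of positive Ricci curvature}, Trans. Amer. Math. Soc. 376 (2023); arXiv:2103.05517.

\bibitem{R2} P. Reiser, \emph{Positive Ricci curvature on connected sums of fibre bundles}, arXiv:2406.02274.

\bibitem{SchY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979).

\bibitem{SY} J.-P. Sha and D. Yang, \emph{Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J. Differential Geom. 33 (1991).

\bibitem{Wra} D. J. Wraith, \emph{New connected sums with positive Ricci curvature}, Ann. Global Anal. Geom. 32 (2007).

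\bibitem{WY} N. Wu and Z. Yan, \emph{Pr\"ufer $2$-group and Milnor's conjecture on fundamental groups}, arXiv:2608.15505.

\bibitem{Zhou} S. Zhou, \emph{Examples of Ricci limit spaces with infinite bubbles}, arXiv:2611.33884.

\end{thebibliography}

\end{document}
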